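\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\def\e{\varepsilon}
\def\rr{\mathbb R}
\def\ZZ{\mathbb Z}
\newcommand{\HH}{\mathcal H_\e}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\dd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dry}{dry}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Crystalline motion with a conserved surfactant]{Crystalline motion of discrete interfaces with a conserved surfactant: arbitrary sets in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

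\begin{abstract}
We study minimizing movements of the Blume--Emery--Griffiths lattice energy with a fixed number of surfactant particles. Their limit has so far been described only for planar octagons. We treat arbitrary bounded initial data of bounded energy in any dimension $d$, when the lattice spacing is polynomially small with respect to the time step. Every limit is a weak crystalline mean curvature flow whose anisotropy changes in time. The anisotropy is a convex combination of $d+1$ explicit norms, selected by a chemical potential common to the whole interface. Whenever the coarse-grained perimeters converge, the selection is given by an explicit rule in terms of the limit shape. For finite unions of convex droplets and sufficiently small spacing we prove this convergence, and obtain a closed nonlocal law up to extinction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

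Minimizing movements turn a lattice energy into a law of motion for interfaces. The scheme of \cite{ATW,LS} was first coupled with a discrete-to-continuum limit in \cite{BGN}; see \cite{BS} for the planar theory and \cite{CDGM} for a variant that converges in every dimension. In the continuum, crystalline mean curvature flow with a fixed anisotropy is well posed up to fattening \cite{CMP,CMNP,GP}. Constrained flows are less understood. The volume constraint has been treated for convex sets \cite{BCCN}, for sets with a reflection property \cite{KKP}, and in the plane \cite{K}. In these works the Lagrange multiplier is a forcing term of order zero. A conserved surfactant is a constraint of a different kind: it modifies the surface tension, so its multiplier acts on the principal part of the equation.

In the Blume--Emery--Griffiths model \cite{BEG} a configuration is a map $u:\e\ZZ^d\to\{-1,0,1\}$. The values $\pm1$ are two immiscible phases, $0$ is the surfactant, and the energy is
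\begin{equation}\label{eq:BEG}
\mathcal E_\e(u)=\e^{d-1}\sum_{n.n.}\Bigl(1-u(p)u(q)-k\bigl(1-(u(p)u(q))^2\bigr)\Bigr).
\end{equation}
Its static limit was studied in \cite{ACS}. Cicalese, Fusco and Savar\'e \cite{CFS1,CFS2} introduced the corresponding minimizing movements and analysed them for $d=2$, octagonal initial data, and a time step $\tau$ proportional to $\e$. For a conserved surfactant they found several stages of motion, depending on which sides of the octagon can be wetted. In the stage where the surfactant exactly covers the diagonal sides, the limit velocities were only estimated. Their proofs rest on an explicit description of the minimizers, which is not available for other shapes or in higher dimension. Here we ask which geometric law lies behind these stages. We assume that the number of surfactant particles is $(\lambda+o(1))\e^{1-d}$.

\medskip
\noindent{\bf The energy: ``$d+1$ wetting regimes''.} Let $\nu_{(1)}\ge\dots\ge\nu_{(d)}$ be the absolute values of the components of $\nu$, and set
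\[
\phi_m(\nu)=(1-k)|\nu|_1+(1+k)(\nu_{(1)}+\dots+\nu_{(m)}),\qquad M_m(E)=\int_{\partial^*E}\nu_{(m)}\,d\mathcal H^{d-1},
\]
with $M_0=+\infty$ and $M_{d+1}=0$. Up to a constant, the effective energy of a set $E$ is
\begin{equation}\label{eq:introG}
\max_{0\le m\le d}\Bigl(\int_{\partial^*E}\phi_m(\nu)\,d\mathcal H^{d-1}-(1+k)m\lambda\Bigr).
\end{equation}
Lemma~\ref{lem:energy} proves this with a rate. For $d=2$ the indices $m=2,1,0$ correspond to stage one of \cite{CFS2}, to its stage two, and to complete wetting.

\medskip
\noindent{\bf The limit flow: ``a time-dependent anisotropy''.} Let $\e\le\tau^{(d+1)(4d+6)}$. Theorem~\ref{thm:limit} shows that, for arbitrary bounded initial data of bounded energy and any choice of minimizers, a subsequence converges for all times to a weak solution of
\begin{equation}\label{eq:law}
V=-|\nu|_\infty\,\kappa_{\phi(t)},\qquad \phi(t)=\sum_{m=0}^dc_m(t)\phi_m,\qquad c_m\ge0,\quad\sum_m c_m=1 .
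\end{equation}
Given $\phi(t)$, weak solutions satisfy a comparison principle (Theorem~\ref{thm:comparison}). The weights come from a chemical potential which, at each step, almost maximizes \eqref{eq:introG} for the coarse-grained interface. If the coarse-grained perimeters converge, a hypothesis of the type used in \cite{LS}, this gives
\begin{equation}\label{eq:rule}
c_m(t)=0\quad\text{unless}\quad M_{m+1}(E(t))\le\lambda\le M_m(E(t)).
\end{equation}

\medskip
\noindent{\bf Convex droplets: ``the closed law''.} For a finite union of disjoint convex bodies, and $\e$ sufficiently small in terms of $\tau$, no such hypothesis is needed: \eqref{eq:law} and \eqref{eq:rule} hold up to extinction (Theorem~\ref{thm:convex}). The droplets do not touch, but they are coupled through $\phi(t)$.

\medskip
The main obstacle is that \eqref{eq:introG}, a maximum of perimeters, is not submodular in general, so the scheme has no comparison principle. Convex duality does not provide a multiplier either, because a duality gap may open when part of a phase is about to disappear. In Proposition~\ref{prop:mult} we find the multiplier by a connectedness argument. If every value of the chemical potential were violated by some barrier, then sliding these barriers would produce a path of competitors, and one of them would beat the minimizer. After this we can use the resolvent formulation of \cite{Ch} and the distributional method of \cite{CMP,CMNP}, which we adapt to a time-dependent anisotropy.

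The results have three limitations. They do not cover the scaling $\tau\sim\e$ of \cite{CFS1,CFS2}, where the velocities are quantized and \eqref{eq:law} does not hold. For general sets, \eqref{eq:rule} is conditional. Finally, we do not prove that the weights $c_m$ are unique, so convergence is along subsequences.

Section~\ref{sec:form} fixes the setting and Section~\ref{sec:lattice} contains the lattice estimates. The chemical potential is constructed in Section~\ref{sec:mult}, the limit is taken in Section~\ref{sec:limit}, and convex droplets are treated in Section~\ref{sec:convex}.

\section{Formulation of the problem and preliminary results}\label{sec:form}

\subsection{Notation}
We fix $d\ge2$ and $k\in(-1,1)$, and write $a=1-k$, $b=1+k$, $\alpha=(d-1)/d$. Distances and Lipschitz constants refer to the norm $|x|_1$, whose closed unit ball is $B$. We set $B_r(x)=x+rB$ and let $\omega_r$ be a standard mollifier supported in $rB$. The norm of $L^1(\rr^d)$ is $\|\cdot\|$.

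A \emph{bond} is an unordered pair of nearest neighbours of $\e\ZZ^d$. For a finite set $I\subset\e\ZZ^d$, $\per I$ is the number of bonds with exactly one end in $I$, and $A_I=I+\e[-\frac12,\frac12]^d$. Recall that $\per I\ge2d(\#I)^\alpha$, and that $m$ sites can be arranged in a cluster with $\per\le Cm^\alpha$.

For $\theta\in[0,d]$ we set
\begin{equation}\label{eq:phi}
\phi_\theta(p)=a|p|_1+b\min_{s\ge0}\Bigl(\theta s+\sum_{i=1}^d(|p_i|-s)^+\Bigr).
\end{equation}
For integer $\theta$ this is the norm of the introduction. In $\theta$ it is concave, and affine between consecutive integers. The Wulff shapes are $W_\theta=\partial\phi_\theta(0)$, and $W=W_0+W_1+\dots+W_d$. Note that $W$ is the Minkowski sum of $W_\theta$ and a convex set, for every $\theta$. For $v\in BV$ we put
\[
P_\theta(v)=\int\phi_\theta(Dv),\qquad M_m(v)=\frac{P_m(v)-P_{m-1}(v)}{b},\qquad G_\lambda(v)=\max_{\theta\in[0,d]}\bigl(P_\theta(v)-b\theta\lambda\bigr),
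\]
again with $M_0=+\infty$ and $M_{d+1}=0$. We identify sets with their indicator functions. An integer $m$ attains the maximum if and only if $M_{m+1}(v)\le\lambda\le M_m(v)$. We then call $m$ \emph{active} for $v$.

\subsection{Setting of the problem}
Configurations are equal to $-1$ outside a finite set. We write $I=\{u=1\}$, $Z=\{u=0\}$, $U=I\cup Z$, and denote by $\dry u$ the number of bonds with $u(p)u(q)=-1$. The number of bonds that meet $Z$ is $d\,\#Z+\frac12(\per I+\per U)-\dry u$. Hence
\[
\mathcal E_\e(u)=da\,\e^{d-1}\#Z+\HH(u),\qquad \HH(u)=\e^{d-1}\Bigl(\frac a2(\per I+\per U)+b\dry u\Bigr).
\]
For wetted planar configurations this identity appears in \cite{CFS1}.

\begin{definition}
Let $N_\e=\#Z_0$. A \emph{minimizing movement} starting from $u_0$ is a sequence $(u_j)$ such that $u_{j+1}$ minimizes
\begin{equation}\label{eq:scheme}
\HH(u)+\frac1\tau\sum_{p\in I\triangle I_j}\e^d\,d_1^\e(p,\partial I_j)\qquad\text{among all $u$ with }\#Z=N_\e .
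\end{equation}
Here $d^\e_1(p,\partial I_j)$ is the distance from $p$ to $I_j$ if $p\notin I_j$, and to $\e\ZZ^d\setminus I_j$ otherwise. The minimum value is denoted by $\MM_j$.
\end{definition}

This is the scheme of \cite{CFS2} with the conservation of surfactant, which is derived there from a penalization, imposed as a constraint. We always assume that $\tau$ is small and that
\begin{equation}\tag{H}\label{H}
\lambda_\e:=\e^{d-1}N_\e\to\lambda\in[0,\infty),\qquad \HH(u_0)\le C,\qquad A_{I_0}\subset CB,\qquad \e\le\tau^{(d+1)(4d+6)}.
\end{equation}
Constants $C,c>0$ depend only on $d$, $k$ and these bounds. We use the four scales
\[
\Delta=\tau^{1/(d+2)},\qquad\delta=\tau^2,\qquad\eta=\tau^{2d+2},\qquad\xi=\tau^{4d+6},
\]
so that $\e\le\xi^{d+1}$. By minimality, $\HH(u_{j+1})\le\MM_j\le\HH(u_j)\le C$.

Let $j^*$ be the first index with $|A_{I_j}|\le\xi$. Comparison with a configuration in which $I=\emptyset$ and $Z$ is a cluster gives $\HH(u_j)\le C\xi/\tau$ for $j>j^*$. Thus the phase $1$ has negligible volume from step $j^*$ on, and we regard it as extinct. We set $K_j^+=A_{I_j}$ for $j<j^*$ and $K_j^+=\emptyset$ for $j\ge j^*$. We let $K_j^-$ be the closure of $\rr^d\setminus K^+_j$, and
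\[
f_j=\dist(\cdot,K_j^+)-\dist(\cdot,K_j^-).
\]
For $j<j^*$ we have $f_j\ge-C$, because $|K^+_j|\le C$. On the cell of $p$, $|f_j|$ differs from $d_1^\e(p,\partial I_j)$ by at most $C\e$.

\subsection{Preliminary results}
The following facts are proved in \cite{CMP} (see also \cite{Ch,CMNP}), except for the last one, which is in \cite{CC}.

\begin{proposition}\label{prop:res}
Let $g:\rr^d\to\rr$ be $1$-Lipschitz. There is a unique $1$-Lipschitz function $w=R_\theta g$ such that $w-\tau\Div z=g$ for some field $z$ with $z\in\partial\phi_\theta(\nabla w)$ a.e. The map $R_\theta$ preserves order. Each set $\{w\le r\}$ minimizes $P_\theta(E)+\frac1\tau\int_E(g-r)$ with respect to compactly supported perturbations. If $g$ is convex, then so is $w$.
\end{proposition}

We need three consequences. First, convolving the equation with $\omega_{\sqrt\tau}$ gives
\begin{equation}\label{eq:sqrt}
|R_\theta g-g|\le C\sqrt\tau .
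\end{equation}
Second, let $\beta=\one_{\{w\le r\}}$, and let $v$ take values in $[0,1]$, with $P_\theta(v)<\infty$ and $(v-\beta)^+$ compactly supported. By submodularity, the coarea formula and the minimality of $\beta$,
\begin{equation}\label{eq:cut}
P_\theta(v\wedge\beta)-P_\theta(v)\le\frac1\tau\int(g-r)(v-\beta)^+\,dx .
\end{equation}
Third, if every sublevel set of $g$ is a union of translates of $\rho W_\theta$, then
\begin{equation}\label{eq:wulff}
\Div z\le d/\rho .
\end{equation}
Indeed, let $Y\subset\{g\le s\}$ be such a translate, let $r>s+d\tau/\rho$, and put $A=\{w\le r\}$. By the divergence theorem, $P_\theta(Y)=\frac d\rho|Y|$ and $P_\theta(Y\cap A)\ge\frac d\rho|Y\cap A|$. So \eqref{eq:cut} with $v=\one_Y$ yields $|Y\setminus A|=0$. Hence $w\le g+d\tau/\rho$.

\section{One step of the lattice scheme}\label{sec:lattice}

\subsection{Comparison of the energies}
We measure how far $v:\rr^d\to[0,1]$ is from an indicator function by $\mathfrak m(v)=\int\min\{v,1-v\}\,dx$. The next lemma is an explicit and quantitative form of the $\Gamma$-convergence result of \cite{ACS}. Its constants also depend on $L$.

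\begin{lemma}\label{lem:energy}
\begin{itemize}
\item[(i)] Let $\#Z=N_\e$ and $\HH(u)\le L$. Then $v=\omega_{\sqrt\e}*\one_{A_I}$ satisfies $\|v-\one_{A_I}\|\le C\sqrt\e$ and $G_{\lambda_\e}(v)\le\HH(u)+C\sqrt\e$.
\item[(ii)] Let $\sqrt\e\le\kappa\le1$, and let $v\in BV(\rr^d;[0,1])$ have compact support, $P_0(v)\le L$ and $\mathfrak m(v)\le2\kappa$. Then there is $u$ with $\#Z=N_\e$, $A_I\subset\operatorname{supp}v+C\kappa B$ and
\[
\HH(u)+\kappa^{-1/2}\|\one_{A_I}-v\|\le G_{\lambda_\e}(v)+C\sqrt\kappa .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\partial_i^\e v=(v(\cdot+\e e_i)-v)/\e$. For $\sigma\ge0$ define
\begin{align*}
\Psi_\e(v,\sigma)&=\sum_i\int\frac a2\bigl(|\partial_i^\e v|+|\partial^\e_i(v+\e\sigma)|\bigr)+b(\partial^\e_iv-\sigma)^++b\bigl(-\partial_i^\e v-\sigma(\cdot+\e e_i)\bigr)^+dx,\\
\Psi(v,\sigma)&=\sum_i\int a|\partial_iv|+b(|\partial_iv|-\sigma)^+ .
\end{align*}
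The second functional is also defined for $v\in BV$ and measures $\sigma$. By convexity, neither increases under convolution, and $\Psi_\e$ does not increase under averaging on the lattice cells. After convolution with $\omega_r$ they differ by at most $C\frac\e r(P_0(v)+\int\sigma)$. Moreover $\Psi_\e(\one_{A_I},\one_{A_Z}/\e)=\HH(u)$, and $\Psi(v,\sigma)+b\theta\int\sigma\ge P_\theta(v)$ by \eqref{eq:phi}. Taking $r=\sqrt\e$ proves (i). We prove (ii) in two steps.

{\it First step.} Write $Dv=\nu|Dv|$ and let $m$ be active for $v$, with $\lambda_\e$ in place of $\lambda$. If $m=0$, put $\sigma=\nu_{(1)}|Dv|$. Otherwise let $\sigma$ be a convex combination of $\nu_{(m)}|Dv|$ and $\nu_{(m+1)}|Dv|$ of mass $\lambda_\e$, where $\nu_{(d+1)}=0$. In both cases $\int\sigma\le\lambda_\e$ and $\Psi(v,\sigma)=P_m(v)-bm\lambda_\e$. Convolving with $\omega_\kappa$ and averaging on cells, we get lattice functions $\bar v,\bar\sigma$ with
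\[
\Psi_\e(\bar v,\bar\sigma)\le G_{\lambda_\e}(v)+C\kappa,\qquad\int\bar\sigma\le\lambda_\e,\qquad\|\bar v-v\|+\|\bar v-\one_R\|\le C\kappa,
\]
where $R=\{\bar v>\frac12\}$ and we identify lattice functions with their extensions to cells.

For $s\in(0,1)$ let $u^s$ be the configuration with $I=\{\bar v>s\}$ and $U=\{\bar v+\e\bar\sigma>s\}$. Let $\chi^s$ be the indicator function of $\{u^s\ne2\one_R-1\}$. On average over $s$, the energy of each bond is at most its contribution to $\Psi_\e(\bar v,\bar\sigma)$, the number of zeros is at most $N_\e$, and $\|\chi^s\|\le C\kappa$.

{\it Second step.} Tile the lattice by cubes $Q$ of side $\ell\in\e\mathbb N$, with $\ell$ comparable to $\sqrt\kappa$. We shall use a different level $s_Q$ in each cube. A bond $\{p,q\}$ joining two cubes then costs at most $C\e^{d-1}(\chi(p)+\chi(q)+|\one_R(p)-\one_R(q)|)$, where $\chi=\chi^{s_Q}$ on $Q$. Define the cost of the level $s$ in $Q$ as the sum of three terms: the energy of $u^s$ on the bonds inside $Q$; the quantity $C\e^{d-1}\sum\chi^s(p)$, summed over the sites of $Q$ adjacent to another cube; and $\kappa^{-1/2}\int_{Q}\chi^s$.

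For a random translate of the tiling, a given bond joins two cubes with probability $\e/\ell$. Also $\e^d\per R\le C\kappa$, because $\|\bar v-\one_R\|\le C\kappa$ and $\|\partial^\e_i\bar v\|\le C$. So we can choose the tiling in such a way that the terms involving $\one_R$ add up to at most $C\kappa/\ell\le C\sqrt\kappa$, and the total cost, averaged over the levels, is at most $G_{\lambda_\e}(v)+C\sqrt\kappa$.

We conclude by an argument of Shapley--Folkman type. Each cube carries finitely many configurations $u^s|_Q$, and only finitely many cubes are nontrivial. Minimize the expected total cost over all choices of one probability vector per cube, under the constraint that the expected number of zeros is at most $N_\e$. This is a linear program on a product of simplices with one additional constraint. It therefore has a solution that is deterministic in all cubes but at most one. In that cube we put $u=-1$, at a cost of at most $C\ell^{d-1}+\kappa^{-1/2}\ell^d\le C\sqrt\kappa$. The missing zeros are added as a distant cluster, at a cost of at most $C\e^\alpha\le C\sqrt\kappa$.
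\end{proof}

\subsection{Density estimates}
The dissipation is sensitive to single lattice sites, so we must exclude small islands and holes. We use De Giorgi's iteration. The additional difficulty is that the surfactant removed from a cube must be put back elsewhere at a smaller cost.

\begin{lemma}\label{lem:density}
There is $c_0>0$ such that the following holds for $j<j^*$ and both signs. If $\e^{1/(d+1)}\le r\le1$, $x\in K^\pm_{j+1}$ and $\pm f_j\ge-c_0\tau/r$ on $B_r(x)$, then
\begin{equation}\label{eq:density}
|K^\pm_{j+1}\cap B_r(x)|\ge c_0r^d .
\end{equation}
Moreover,
\begin{equation}\label{eq:displ}
K^\pm_{j+1}\subset\{\pm f_j\le\Delta/4\},
\end{equation}
and \eqref{eq:density} holds for all $x\in K^\pm_{j+1}$ when $\e^{1/(d+1)}\le r\le\delta$.
\end{lemma}

\begin{proof}
If $j+1=j^*$, then \eqref{eq:density} is trivial. So let $j+1<j^*$ and $u=u_{j+1}$.

{\it First step.} Consider the sign $+$. Let $Q_n$ be the lattice cube of radius $n\le r/(2d\e)$ centred at a site of $I$ whose cell contains $x$. Put $V_n=\#(U\cap Q_n)$, and let $\gamma_n\le V_{n+1}-V_n$ be the number of bonds between $U\cap Q_n$ and $U\setminus Q_n$. Set $u=-1$ on $Q_n$, and call $U'$ what remains of $U$. Then turn $m=\#(Z\cap Q_n)$ sites outside $U'$ into zeros, and let $X$ be the resulting increase of $\per U'$. This last operation does not increase $\dry u$. The dissipation increases by at most $2c_0\e^dV_n/r\le Cc_0\e^{d-1}V_n^\alpha$. By minimality,
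\begin{equation}\label{eq:DG}
\per(I\cap Q_n)+\per(U\cap Q_n)\le X+C\gamma_n+Cc_0V_n^\alpha .
\end{equation}

{\it Second step.} We claim that the zeros can be placed so that $X\le(2d-c)V_n^\alpha+C$. A distant cluster does this if $m$ is bounded or if $V_n/N_\e$ is large. In the remaining case $m$ is large, $|A_{U'}|\ge\xi/2$ and $\e^{d-1}\per U'\le C$. Let $L=\lfloor(4m)^{1/d}\rfloor$.

Some cube $Q$ of $L^d$ sites satisfies $\#(Q\setminus U')\le L^d/4\le m$. Otherwise the discrete Poincar\'e inequality, applied in the cubes of a tiling, would give $|A_{U'}|\le C\e L\le C\e^{1/d}<\xi/2$. Moving $Q$ to infinity one step at a time, we reach a position where $m-L^{d-1}\le\#(Q\setminus U')\le m$. We fill $Q\setminus U'$ with zeros and put the remaining ones in a distant cluster. As $m\to\infty$,
\[
X\le\per Q-\per(Q\cap U')+CL^{(d-1)\alpha}\le2d\,(4^\alpha-3^\alpha+o(1))\,m^\alpha .
\]
Since $4^\alpha-3^\alpha<1$ and $m\le V_n$, the claim follows.

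{\it Third step.} For $c_0$ small, \eqref{eq:DG} and the isoperimetric inequality now give $V_n^\alpha\le C(\gamma_n+1)$. Suppose that $\gamma_n=0$, so that $V_n\le C$. Place the zeros instead on a translate of $Z\cap Q_n$ that is adjacent to $U'$ and disjoint from it. Since $\per(Z\cap Q_n)\le\per(I\cap Q_n)+\per(U\cap Q_n)$, we get $X\le\per(I\cap Q_n)+\per(U\cap Q_n)-2$; this also holds if $m=0$. For $c_0$ small this contradicts \eqref{eq:DG}.

Hence $\gamma_n\ge1$ and $V_n^\alpha\le C(V_{n+1}-V_n)$, which gives $V_n\ge cn^d$. As $|A_Z|\le C\e\ll r^d$, we obtain \eqref{eq:density}. For the sign $-$, set $u=1$ on $Q_n$ and argue in the same way, with $Q_n\setminus I$ and $Q_n\setminus U$ in place of $U\cap Q_n$ and $I\cap Q_n$.

{\it Fourth step.} If \eqref{eq:displ} fails at $x$, apply \eqref{eq:density} with $r=\Delta/8$; if $j+1=j^*$, use $|A_{I_{j+1}}|\le\xi$ instead. We find $\MM_j\ge c\Delta^{d+1}/\tau$, which is impossible for small $\tau$. Finally, if $r\le\delta$, the condition on $f_j$ holds whenever $f_j(x)\le1$, since $f_j\ge-C$. If $f_j(x)>1$, then $B_r(x)\subset K^-_{j+1}$ by \eqref{eq:displ}.
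\end{proof}

\subsection{Coarse-grained states}
For $j<j^*$ let $\NN_j$ be the set of all $v\in BV(\rr^d;[0,1])$ such that
\[
v=0\text{ on }\{f_j\ge\Delta/2\},\qquad v=1\text{ on }\{f_j\le-\Delta/2\},\qquad\mathfrak m(v)\le2\xi .
\]
We set
\[
F_\theta(v)=P_\theta(v)-b\theta\lambda_\e+\frac1\tau\int f_j\,(v-\one_{K_j^+})\,dx,\qquad F(v)=\max_{\theta\in[0,d]}F_\theta(v).
\]
The integrand is nonnegative. The function $F_\theta(v)$ is convex in $v$ and concave in $\theta$.

\begin{definition}
A \emph{coarse-grained state} at step $j+1$ is a function $v_{j+1}\in\NN_j$ with $\|v_{j+1}-\one_{K^+_{j+1}}\|\le\xi$ and $F(v_{j+1})\le\inf_{\NN_j}F+\eta$.
\end{definition}

\begin{lemma}\label{lem:state}
We have $\MM_j\le\inf_{\NN_j}F+\eta/2$, and $\omega_{\sqrt\e}*\one_{K^+_{j+1}}$ is a coarse-grained state.
\end{lemma}

\begin{proof}
Suppose that $v$ and $\one_{A_I}$ vanish on $\{f_j>1\}$ and have bounded integrals. Then the dissipation terms of \eqref{eq:scheme} and of $F$ differ by at most $C(\e+\|v-\one_{A_I}\|)/\tau$. So Lemma~\ref{lem:energy}(ii), with $\kappa=\xi$, gives the first claim, because $\sqrt\xi\ll\eta$ and $1/\tau\ll\xi^{-1/2}$.

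The function $v=\omega_{\sqrt\e}*\one_{K^+_{j+1}}$ belongs to $\NN_j$ by \eqref{eq:displ}, and $F(v)\le\MM_j+C\xi/\tau$. The last bound follows from Lemma~\ref{lem:energy}(i) if $j+1<j^*$, and from $v=0$ and $|A_{I_{j+1}}|\le\xi$ if $j+1=j^*$.
\end{proof}

\section{The chemical potential}\label{sec:mult}

For $\rho\in[0,1]$ we define
\[
g^\pm_{j,\rho}(x)=\min_{y\in\rho W}\bigl(\pm f_j(x-y)\bigr),\qquad\dd^\pm_{j,\rho}=\max\{g^\pm_{j,\rho},0\}=\dist(\cdot,K_j^\pm+\rho W).
\]
The next proposition says that the constrained minimizer respects, up to an error $o(\tau)$, the barriers of an unconstrained problem with one well chosen anisotropy. It does not say that it is close to a minimizer of that problem.

\begin{proposition}\label{prop:mult}
Let $j<j^*$ and let $v_{j+1}$ be a coarse-grained state. There is $\theta_j\in[0,d]$ such that
\begin{equation}\label{eq:active}
P_{\theta_j}(v_{j+1})-b\theta_j\lambda_\e\ge G_{\lambda_\e}(v_{j+1})-2\eta
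\end{equation}
and, for both signs and all $\rho\in[0,1]$,
\begin{equation}\label{eq:key}
R_{\theta_j}g^\pm_{j,\rho}\le\max\{\dd^\pm_{j+1,\rho},\Delta\}+2\delta\qquad\text{in }\rr^d .
\end{equation}
\end{proposition}

\begin{proof}
Write $f=f_j$, $v^*=v_{j+1}$ and $F^*=F(v^*)$. By Lemma~\ref{lem:state} and its proof, $F^*\le C$.

{\it First step.} We introduce sliding barriers. Fix $\theta$, and choose $\rho\in[0,1]$, $r\ge\Delta$ and $h\in\rho W+(r-\delta)B$. For $s\in[0,1]$ put
\[
w=R_\theta g^+_{j,\rho},\qquad\beta_s=\one_{\{w(\cdot+sh)\le r\}},\qquad S_sv=v\wedge\beta_s .
\]
Since $sh\in\rho W+(r-\delta)B$, we have $g^+_{j,\rho}(x+sh)-r\le f(x)-\delta$. Thus \eqref{eq:cut} gives
\begin{equation}\label{eq:descent}
F_\theta(S_sv)\le F_\theta(v)-\frac\delta\tau\|v-S_sv\|\qquad\text{for }v\in\NN_j .
\end{equation}
By \eqref{eq:sqrt} and $\sqrt\tau\ll\Delta$, we have $\beta_s=1$ on $\{f\le-\Delta/2\}$ and $\beta_0=1$ on $\{f\le\Delta/2\}$. Hence $S_s$ maps $\NN_j$ into itself, $S_0$ is the identity on $\NN_j$, and $\mathfrak m(S_sv)\le\mathfrak m(v)$. The map $(s,v)\mapsto S_sv$ is continuous in $L^1$, and $v\mapsto v-S_sv$ is $1$-Lipschitz in $L^1$.

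Replacing $(f,v)$ by $(-f,1-v)$ gives a second collection of maps with the same properties, built from $g^-_{j,\rho}$. We call each family $(S_s)_{s\in[0,1]}$, of either kind, a \emph{$\theta$-move}.

{\it Second step.} We claim that, for some $\theta$, every $\theta$-move satisfies
\begin{equation}\label{eq:claim}
F_\theta(v^*)-\frac\delta\tau\|v^*-S_1v^*\|\ge F^*-2\eta .
\end{equation}
Suppose not. Take a fine partition $0=\theta^0<\dots<\theta^L=d$, and for each $i$ a $\theta^i$-move $S^i$ that violates \eqref{eq:claim}. Put $v^i=S^i_1v^*$ and $J_i=[\theta^i,\theta^{i+1}]$. The functions
\[
V(s,t)=S^{i+1}_tS^i_sv^*,
\]
with $(s,t)$ going along straight lines from $(1,0)$ to $(1,1)$ to $(0,1)$, form an $L^1$-continuous path from $v^i$ to $v^{i+1}$.

A bound on $F_\theta(v)$ for one $\theta$ bounds the total variation of $v$, and hence the Lipschitz constant of $\theta\mapsto F_\theta(v)$. Applying \eqref{eq:descent} twice, we therefore get, for $\theta\in J_i$,
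\[
F_\theta(V)\le F_\theta(v^*)-\frac\delta\tau\Bigl(\|v^*-S^i_sv^*\|+\|S_s^iv^*-V\|\Bigr)+C|J_i| .
\]
The bracket is at least $\|v^*-v^i\|$ when $s=1$. It is at least $\|v^*-v^{i+1}\|$ when $t=1$, because $v\mapsto v-S_1^{i+1}v$ is $1$-Lipschitz. If the partition is fine enough, it follows that along the whole path
\begin{equation}\label{eq:low}
F_\theta(V)<F^*-\eta\qquad\text{for all }\theta\in J_i .
\end{equation}

Choose finitely many consecutive points of the path, from $v^i$ to $v^{i+1}$, at $L^1$-distance at most $\xi$ from one another, and join them by segments. Since $\mathfrak m(V)\le\mathfrak m(v^*)\le\xi$, this polygonal path lies in $\NN_j$. By convexity it still satisfies \eqref{eq:low}, and along it $F_\theta(v)$ is jointly continuous in $\theta$ and the path parameter. For $v$ on the polygonal path consider
\[
\Theta(v)=\{\theta\in[0,d]:F_\theta(v)\ge F^*-\eta\}.
\]
This set is nonempty, because $v^*$ is a coarse-grained state. It is an interval, by concavity. It does not meet $J_i$, by \eqref{eq:low}. So it lies either to the left or to the right of $J_i$. Both alternatives are closed conditions, so the side is the same for $v^i$ and $v^{i+1}$.

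For $i=0$ the side must be the right one. The interval $\Theta(v^{i+1})$ misses both $J_i$ and $J_{i+1}$, so by induction the side is the right one for every $i$. For $i=L-1$ this is absurd, and the claim is proved.

{\it Third step.} Let $\theta_j$ be given by the claim. Then \eqref{eq:active} holds, and $\|v^*-S_1v^*\|\le2\eta/\tau$ for every $\theta_j$-move. We prove \eqref{eq:key} for the sign $+$; the other sign is symmetric. We may assume that $K^+_{j+1}\ne\emptyset$. Given $y$, let $r=\max\{\dd^+_{j+1,\rho}(y),\Delta\}+\delta$, and write $y=x+h$ with $x\in K^+_{j+1}$ and $h\in\rho W+(r-\delta)B$. If $w(y)>r+\delta$, then $\beta_1=0$ on $B_\delta(x)$. Lemma~\ref{lem:density} then gives
\[
c_0\tau^{2d}-\xi\le\|v^*-S_1v^*\|\le2\tau^{2d+1},
\]
which is false for small $\tau$.
\end{proof}

\section{The limit flow}\label{sec:limit}

Let $\phi(t)=\sum_mc_m(t)\phi_m$, with measurable weights $c_m\ge0$ of sum one. The next definition follows \cite{CMP,CMNP}, with two changes. The anisotropy depends on time. The inequality is imposed on the dilated sets $E+\rho W$, because the level sets of the $|\cdot|_1$-distance from $E$ itself need not have curvature bounded above.

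\begin{definition}\label{def:flow}
A family $(E(t))_{t\ge0}$ of closed sets is a \emph{superflow} for $\phi(t)$ if the following hold, where $T=\sup\{t:E(t)\ne\emptyset\}$.
\begin{itemize}
\item[(a)] There is $C$ such that $E(t)\subset E(s)+C\sqrt{t-s}\,B$ for all $s\le t$.
\item[(b)] For each $\rho\in(0,1]$, setting $\dd(x,t)=\dist(x,E(t)+\rho W)$, there is a field $z$ on $\rr^d\times(0,T)$ such that $z\in\partial\phi(t)(\nabla\dd)$ a.e., $\Div z\le d/\rho$ in distributions, and
\[
\dd(\cdot,t)-\dd(\cdot,s)\ge\Div\int_s^tz(\cdot,r)\,dr\qquad\text{in }\mathcal D'(O)
\]
whenever $O$ is an open ball, $s<t<T$ and $\inf_{O\times[s,t]}\dd>0$.
\end{itemize}
A \emph{weak solution} of \eqref{eq:law} is a pair $(K^+,K^-)$ of superflows with $K^+(t)\cup K^-(t)=\rr^d$ for all $t$.
\end{definition}

\begin{theorem}[Limit flow]\label{thm:limit}
Let $\tau_n\to0$ and let $\e_n$ and the initial data satisfy \eqref{H}. Take any minimizing movements and any coarse-grained states, with $v_j=0$ for $j>j^*$. Then there are a subsequence, weights $c_m(t)$ and closed sets $K^\pm(t)$ with the following properties.
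\begin{itemize}
\item[(i)] For every $t\ge0$, $\dist(\cdot,K^\pm_{\lfloor t/\tau_n\rfloor})\to\dist(\cdot,K^\pm(t))$ locally uniformly.
\item[(ii)] $(K^+,K^-)$ is a weak solution of \eqref{eq:law}. The anisotropy $\phi(t)$ is the weak$^*$ limit in time of $\phi_{\theta_{\lfloor t/\tau_n\rfloor}}$, where the $\theta_j$ satisfy \eqref{eq:active}.
\item[(iii)] Suppose that, for all $t$ in a measurable set $\mathcal T$, $v_{\lfloor t/\tau_n\rfloor}$ converges to $\one_{E(t)}$ in $L^1$, with convergence of the total variations. Then \eqref{eq:rule} holds for a.e.\ $t\in\mathcal T$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix a sign and $\rho\in[0,1]$, and omit them from the notation. For $j<j^*$ let $\theta_j$ be given by Proposition~\ref{prop:mult}, and let $w_j=R_{\theta_j}g_j$, with field $z_j$. For $j\ge j^*$ put $\theta_j=0$ and $z_j=0$. A subscript $n$ denotes piecewise constant interpolation in time.

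{\it First step.} On $\{\dd_j\ge2\Delta\}$ we have $g_j=\dd_j$, and $w_j>\Delta+2\delta$ by \eqref{eq:sqrt}. So \eqref{eq:key} gives
\begin{equation}\label{eq:disc}
\dd_{j+1}-\dd_j\ge\tau\Div z_j-2\tau^2\qquad\text{on }\{\dd_j\ge2\Delta\}.
\end{equation}
If $\rho>0$, then \eqref{eq:wulff} gives $\Div z_j\le d/\rho$ in $\rr^d$.

Let $2\Delta\le r\le1/\tau$. If $\omega_r*\dd_j(x)\ge3r$, then \eqref{eq:disc} holds on $B_r(x)$. Since the $z_j$ are uniformly bounded, it follows that
\begin{equation}\label{eq:mono}
j\mapsto\max\{\omega_r*\dd_j(x),3r\}+Cj\tau/r\quad\text{is nondecreasing}.
\end{equation}
In particular,
\begin{equation}\label{eq:holder}
\dd_{j'}\ge\dd_j-4r-C(j'-j)\tau/r\qquad\text{for }j'\ge j .
\end{equation}
Apply Helly's theorem to \eqref{eq:mono}, with $\rho=0$ and all rational $x$ and $r$. Along a subsequence we obtain (i), and hence the convergence of $\dd_n(\cdot,t)$ for all $\rho$ and $t$. Taking $r=\sqrt{t-s}$ in \eqref{eq:holder} gives (a). By \eqref{eq:holder}, the sets $K^+_n(t)$ are uniformly bounded on bounded time intervals. Clearly $K^+(t)\cup K^-(t)=\rr^d$.

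Write $\phi_{\theta_n(t)}=\sum_mc^n_m(t)\phi_m$, using the two integers adjacent to $\theta_n(t)$. Along a further subsequence, $c_m^n\rightharpoonup c_m$ weakly$^*$.

{\it Second step.} Fix $\rho>0$, and let $z$ be a weak$^*$ cluster point of $z_n$. Then $\Div z\le d/\rho$, and $z\cdot p\le\phi(t)(p)$ a.e.\ for every $p$. Suppose that $\inf_{O\times[s,t]}\dd>0$. Convergence at finitely many times, together with \eqref{eq:holder}, gives $\dd_n\ge2\Delta$ on $O\times[s,t]$ for large $n$. Summing \eqref{eq:disc} and passing to the limit yields the inequality in (b).

It remains to show that $z\in\partial\phi(t)(\nabla\dd)$. After the extinction time $T$ of $K^+$ only the sign $-$ matters, and there $\dd=0$ and $z=0$. For $t<T$, both $g_n(\cdot,t)$ and $w_n(\cdot,t)$ converge locally uniformly to a function $g(\cdot,t)$ with $\dd=g^+$. Let $\zeta\in C_c^\infty(\rr^d\times(0,T))$ be nonnegative. As $\Div z_n\le d/\rho$ and $z_n$ is bounded, $\int\zeta|\Div z_n|\,dx$ is bounded uniformly in $n$ and $t$. Therefore
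\[
\iint\zeta\,z_n\cdot\nabla(w_n-g)=-\iint(w_n-g)(\zeta\Div z_n+z_n\cdot\nabla\zeta)\to0 .
\]
Each $\int\zeta\phi_m(\nabla\,\cdot\,)\,dx$ is lower semicontinuous at fixed $t$. By dominated convergence in $t$,
\[
\iint\zeta\,z\cdot\nabla g=\lim_n\sum_m\int c^n_m(t)\int\zeta\,\phi_m(\nabla w_n)\,dx\,dt\ge\iint\zeta\,\phi(t)(\nabla g).
\]
Thus $z\in\partial\phi(t)(\nabla g)\subset\partial\phi(t)(0)$ a.e., and so $z\in\partial\phi(t)(\nabla g^+)$. This proves (ii).

{\it Third step.} Put $e_m^n(t)=G_{\lambda_\e}(v_n(t))-P_m(v_n(t))+bm\lambda_\e$. These functions are nonnegative and uniformly bounded, and \eqref{eq:active} says that $\sum_mc_m^n(t-\tau_n)e^n_m(t)\le2\eta$. For $t\in\mathcal T$, Reshetnyak's continuity theorem gives
\[
e^n_m(t)\to e_m(t):=G_\lambda(E(t))-P_m(E(t))+bm\lambda .
\]
Hence $\sum_mc_me_m=0$ a.e.\ in $\mathcal T$. Since $e_m(t)=0$ exactly when $m$ is active for $E(t)$, this is (iii).
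\end{proof}

The following result shows that a weak solution stays inside every other one, with the same $\phi(t)$, that strictly contains it initially. In this sense $\phi(t)$ and the initial set determine the motion up to fattening. The proof adapts the comparison argument of \cite{CMP,CMNP}.

\begin{theorem}[Comparison]\label{thm:comparison}
Let $E$ and $E'$ be superflows for the same $\phi(t)$, with $E(0)$ bounded. Then $\dist(E(t),E'(t))\ge\dist(E(0),E'(0))$ for all $t\ge0$.
\end{theorem}

\begin{proof}
We may assume that the initial distance is positive, and consider only times before either flow is extinct. Let $L(t)$ be the distance between $E(t)+\rho W$ and $E'(t)+\rho W$, with $\rho$ so small that $L=L(0)>0$. Let $(\dd,z)$ and $(\dd',z')$ be as in (b). Put $\Lambda=d/\rho$ and $q=\max\{\dd,L/4+\Lambda t\}$, and define $q'$ likewise. Then $z\in\partial\phi(t)(\nabla q)$, and we claim that
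\begin{equation}\label{eq:trunc}
q(\cdot,t)-q(\cdot,s)\ge\Div\int_s^tz\,dr\qquad\text{in }\mathcal D'(\rr^d).
\end{equation}
Fix $x$ and $\sigma\le L/16$, and let $\Gamma(t)=\int_0^t\Div(\omega_\sigma*z)(x,r)\,dr$. The function $\Lambda t-\Gamma(t)$ is nondecreasing. By (a) and (b), so is $\omega_\sigma*\dd(x,t)-\Gamma(t)$ on a time interval of fixed length after any time at which $\omega_\sigma*\dd(x,\cdot)\ge L/4$. Hence $\max\{\omega_\sigma*\dd(x,t),L/4+\Lambda t\}-\Gamma(t)$ is nondecreasing. Letting $\sigma\to0$ gives \eqref{eq:trunc}.

The function $Y=(L-q-q')^+$ has compact support in $x$, and $Y\le C\sqrt t$ by (a). By convexity and \eqref{eq:trunc},
\[
\int Y^2(x,s+h)\,dx-\int Y^2(x,s)\,dx\le2\int\nabla Y(x,s+h)\cdot\int_s^{s+h}(z+z')\,dr\,dx .
\]
Divide by $h$, integrate over $s\in(0,t)$ and let $h\to0$. For a.e.\ $t$ we obtain
\[
\int Y^2(x,t)\,dx\le-2\int_0^t\!\!\int_{\{Y>0\}}(\nabla q+\nabla q')\cdot(z+z')\le0,
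\]
because $-z'\in\partial\phi(t)(-\nabla q')$ and subdifferentials are monotone. So $q+q'\ge L$. At the midpoint of a shortest segment between the two dilated sets, $\dd=\dd'=L(t)/2$. Therefore $L(t)\ge L$ for a.e.\ $t<L/(4\Lambda)$, and by (a) for all $t\le L/(4\Lambda)$. We iterate with the same $L$ and then let $\rho\to0$.
\end{proof}

\section{The case of convex droplets}\label{sec:convex}

\begin{theorem}[Closed law]\label{thm:convex}
Let $E_0$ be the union of pairwise disjoint convex bodies $C^1,\dots,C^N$. Let $I_0=E_0\cap\e\ZZ^d$, and place $N_\e$ zeros arbitrarily outside $I_0$, with $\lambda_\e\to\lambda$. There is a function $\e_0(\tau)>0$ with the following property. If $\tau_n\to0$ and $\e_n\le\e_0(\tau_n)$, then the conclusions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:limit} hold, and:
\begin{itemize}
\item[(i)] for all but at most $N$ times, $E(t)=K^+(t)$ is a finite, possibly empty, union of disjoint convex bodies, and $K^-(t)$ is the closure of its complement;
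\item[(ii)] the rule \eqref{eq:rule} holds for a.e.\ $t>0$.
\end{itemize}
\end{theorem}

\begin{proof}
{\it First step.} Fix $\tau$ and let $\e\to0$. We consider only steps $j\le\tau^{-2}$. Along a subsequence, $\min\{j^*,\tau^{-2}\}$ is constant, and for $j<j^*$ the sets $K_j^+$ converge in $L^1$ to bounded sets $E_j$. By Lemma~\ref{lem:density}, $f_j$ converges locally uniformly to the signed distance $\bar f_j$ from the essential boundary of $E_j$, and \eqref{eq:displ} passes to the limit. By Lemma~\ref{lem:energy} with $\kappa=\sqrt\e$ and lower semicontinuity, for $j+1<j^*$ the set $E_{j+1}$ minimizes
\begin{equation}\label{eq:exact}
G_\lambda(E)+\frac1\tau\int\bar f_j\,(\one_E-\one_{E_j})\,dx
\end{equation}
among bounded sets, and $\MM_j$ converges to the minimum value. By Lemma~\ref{lem:state}, $\one_{E_{j+1}}$ is then a coarse-grained state for all small $\e$.

Arguing by contradiction, we find $\e_0(\tau)\le\xi^{d+1}$ such that, for $\e\le\e_0(\tau)$, every minimizing movement admits such a chain $(E_j)$. That is, the functions $\one_{E_j}$ are coarse-grained states, and $|f_j-\bar f_j|\le\tau$ on $\tau^{-1}B$. We put $E_j=\emptyset$ for $j\ge j^*$ and apply Theorem~\ref{thm:limit} with these states. It remains to study the chain.

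{\it Second step.} We show by induction that $E_j$ is the union of pieces $E_j^i\subset C^i$, and that $E^i_{j+1}$ is contained in the closed convex hull of $E_j^i$. By \eqref{eq:displ}, $E_{j+1}$ splits into pieces lying close to the sets $E^i_j$, at positive mutual distance. Intersecting a piece with the convex hull of $E^i_j$ does not increase any $P_\theta$. Unless it removes only a null set, it strictly decreases the integral in \eqref{eq:exact}. This proves the claim.

{\it Third step.} If $E_j^i$ lies in a slab of width $\ell$, then it is empty after a time at most $C\ell+\tau$. To see this, relabel the axes so that the unit normal of the slab has last component at least $d^{-1/2}$ in absolute value. Suppose that $E_j^i\subset\{x_1\le y\}$, and remove from $E^i_{j+1}$ the set $X=E^i_{j+1}\cap\{x_1>y-\sigma\}$. Let $\pi$ be the measure of the set of lines parallel to $e_d$ that meet $X$ in positive length.

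By slicing, $P_0$ decreases by at least $2a\pi$. The anisotropic perimeter $P_\theta-P_0$ does not increase under a cut by a half-space. So $G_\lambda$ decreases by at least $2a\pi$. On the other hand, $|X|\le C\ell\pi$ and $\bar f_j\ge-\sigma$ on $X$, so the dissipation increases by at most $C\sigma\ell\pi/\tau$. Hence $|X|=0$ for $\sigma=c\tau/\ell$. By the second step the slab keeps containing the droplet, and we iterate.

{\it Fourth step.} If $E^i_j$ is convex and contains a ball of radius $\Delta$, then $E^i_{j+1}$ is convex. Let $\mathcal I$ be the set of such indices, and freeze the union $E'$ of the other pieces of $E_{j+1}$. The family $(E^i_{j+1})_{i\in\mathcal I}$ minimizes $\max_\theta\Phi_\theta(X)$ among families $X=(X^i)$ with $X^i\subset E_j^i$, where
\[
\Phi_\theta(X)=P_\theta(E')-b\theta\lambda+\sum_{i\in\mathcal I}\Bigl(P_\theta(X^i)+\frac1\tau\int_{X^i}f^i\,dx\Bigr)
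\]
and $f^i$ is the signed distance from $E^i_j$, a convex function.

The function $w^i=R_\theta f^i$ is convex. It satisfies $w^i\ge f^i$, because $R_\theta$ fixes affine functions, and $\min w^i<0$ by \eqref{eq:sqrt}. Applying \eqref{eq:cut} to $\pm f^i$ with $r\downarrow0$ shows that every minimizer of the $i$-th term lies between $\{w^i<0\}$ and $\{w^i\le0\}$. These sets differ by a null set. So $\Phi_\theta$ has a unique minimizer $X_\theta$, which consists of convex sets and, by compactness, is $L^1$-continuous in $\theta$.

Let $\bar\theta$ maximize the continuous function $\mu(\theta)=\Phi_\theta(X_\theta)$. Given $\theta$, put $\theta_s=(1-s)\bar\theta+s\theta$. By concavity,
\[
\mu(\bar\theta)\ge\Phi_{\theta_s}(X_{\theta_s})\ge(1-s)\mu(\bar\theta)+s\,\Phi_\theta(X_{\theta_s}).
\]
Thus $\Phi_\theta(X_{\theta_s})\le\mu(\bar\theta)$, and letting $s\to0$ gives $\Phi_\theta(X_{\bar\theta})\le\mu(\bar\theta)$ for all $\theta$. Consequently every minimizer of $\max_\theta\Phi_\theta$ minimizes $\Phi_{\bar\theta}$, and so equals $X_{\bar\theta}$.

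{\it Fifth step.} Let $t^i_n$ be the first time at which the $i$-th droplet contains no ball of radius $\Delta$. Up to that time it is convex. At that time it lies in a slab of width $C\Delta$, so it is empty after time $t_n^i+o(1)$. The third step also shows that $t^i_n\le C$. Along a subsequence, $t_n^i\to t^i$.

For $t>t^i$ the droplet is empty for large $n$. For $t<t^i$ it is convex and converges in Hausdorff distance to $K^+(t)\cap C^i$. This limit has nonempty interior, since otherwise the third step would give $t^i\le t$. Perimeter is continuous under Hausdorff convergence of convex bodies. Hence (i) holds, and the hypothesis of Theorem~\ref{thm:limit}(iii) is satisfied for all $t\notin\{t^1,\dots,t^N\}$. This gives (ii).
\end{proof}

\begin{example}
To compare with \cite{CFS2}, we evaluate \eqref{eq:law} and \eqref{eq:rule} on a planar octagon, using the classical formula for the crystalline curvature of a side. Let $L_i$ and $D_i$ be the lengths of the sides parallel to the axes and of the diagonal sides. Then $M_2=\sum_iD_i/\sqrt2$ and $M_1=M_2+\sum_iL_i$, which are the thresholds found in \cite{CFS2}. For $\lambda<M_1$ the anisotropy is $2\nu_{(1)}+\varsigma\,\nu_{(2)}$ with $\varsigma\in[1-k,2]$, and the inward velocities of the sides are
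\[
\frac{2\varsigma}{L_i}\qquad\text{and}\qquad\frac{2-\varsigma}{D_i}.
\]
If $\lambda<M_2$, then $\varsigma=2$ and the diagonals are pinned. If $M_2<\lambda<M_1$, then $\varsigma=1-k$. On a time interval where $\lambda=M_2$, differentiating this identity gives
\[
\varsigma=\frac{2\sum_iD_i^{-1}}{\sum_iD_i^{-1}+2\sqrt2\sum_iL_i^{-1}} .
\]
These are the leading terms, as $\tau/\e\to\infty$, of the velocities in the three stages of \cite{CFS2}.
\end{example}

\end{document}
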